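\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_{\ell}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Rep}{\mathrm{Rep}_{\Q_{\ell}}(G_K)^{\bullet}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sharp non-existence bounds for residually Borel\\ Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ozeki showed that certain semistable, residually Borel $\ell$-adic
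representations of a number field, of dimension $n$ and odd weight, do not
exist when $\ell$ is non-split and exceeds a constant exponential in $n$.
We treat primes of every splitting type with a constant linear in $n$, and
we show that linear growth is optimal. Outside a finite set of primes
independent of $n$, we give a necessary and sufficient condition for the
existence of such representations.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $K$ be a number field and let $\ell\neq\ell_0$ be primes. For
$\bullet=(n,\ell_0,r,w)$, Ozeki \cite{Oz} introduced a set $\Rep$ of
$n$-dimensional $\ell$-adic representations of $G_K$
(Definition \ref{rep}). Its members are semistable with Hodge--Tate weights
in $[0,r]$, pure of weight $w$ at one place above $\ell_0$, and upper
triangular modulo $\ell$. He proved that, for $w$ odd or $w>2r$, this set is
empty if $\ell$ does not split in $K$ and exceeds a constant exponential in
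$n$. He asked whether there is a bound valid for all $\ell$, and how large it
is \cite[Question 2.5]{Oz}. An example of Tamagawa \cite[Remark 2.12]{Oz}
shows that complex multiplication is an obstacle. We show that algebraic
Hecke characters are the only obstacle, and we find the true order of growth
of the bound in $n$.

Call $\ell$ \emph{CM-split} in $K$ if $K$ contains a CM field and no place
above $\ell$ of its largest CM subfield is fixed by complex conjugation.
A prime which does not split in $K$ is not CM-split.

\begin{theorem}[= Theorem \ref{main} and Corollary \ref{cor}]\label{I1}
There is an explicit constant $c$, depending only on $K,\ell_0,r$ and $w$,
with the following properties for all $n$ and all primes $\ell>cn$.

$(1)$ Every member of $\Rep$ has the same semisimplified reduction and the
same Frobenius polynomial as a direct sum of characters which itself belongs
to $\Rep$.

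$(2)$ If $w$ is odd, then $\Rep$ is empty unless $\ell$ is CM-split in $K$
and $4$ divides $[K:\Q]$.
\end{theorem}

\noindent
Corollary \ref{cor} says exactly for which $(K,r,w)$ the splitting hypothesis
can be dropped altogether. For $w>2r$ the set is empty for every $\ell$
(Proposition \ref{det}). In the opposite direction we have

\begin{theorem}[= Theorems \ref{crit} and \ref{sharp}]\label{I2}
Suppose that $\ell>2r+2$ is unramified in $K$. For every $n$, the set $\Rep$
is non-empty if and only if some Weil polynomial satisfies the congruence and
the determinant condition \eqref{cond}. In particular it is non-empty
whenever $w\le 2r$, $n$ is even and $\ell\le n/80$.
\end{theorem}

\noindent
For $K=\Q$ and $r=w$ odd, we obtain emptiness for
$\ell>\frac n2(1+\ell_0^{w/2})^2$, where \cite{Oz} requires
$\ell>2\binom{n}{\lfloor n/2\rfloor}\ell_0^{nw}$. If $\ell_0^w$ is odd and
larger than $900$, our coefficient of $n$ is optimal up to the factor
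$(1+\ell_0^{-w/2})^2$. The representations constructed for Theorem \ref{I2}
may ramify at infinitely many places, as the definition of $\Rep$ permits. We
do not claim optimality among representations coming from geometry.

Ozeki's results were extended by Ozeki--Taguchi \cite{OT} and
Rasmussen--Tamagawa \cite{RT}. They assume that the residual constituents are
essentially cyclotomic, or have geometric lifts, and their explicit constants
are at least exponential in the dimension. The closest work for split primes
is that of Larson--Vaintrob \cite{LV}. For abelian varieties of fixed
dimension, not necessarily semistable, they relate bounded powers of the
determinants of residual subquotients to CM types. Our use of units in
Section 1 follows them, Serre \cite{Se} and Momose \cite{Mo}. The linear bound
comes from a positivity argument, which replaces the comparison of all the
coefficients of two polynomials. The existence results rest on the doubling
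method of Khare--Larsen--Ramakrishna \cite{KLR}, adapted to reducible
representations in \cite{HR} and \cite{FKP}, and on a criterion for Weil
polynomials from \cite{BCLPS}.

Section 1 collects facts on tame inertia weights and on characters. The
non-existence theorems are proved in Section 2 and the existence theorems in
Section 3. Section 4 gives the geometric consequences.

\medskip
\noindent{\bf Notation:}
We write $d$, $d_K$ and $h$ for the degree, the discriminant and the narrow
class number of $K$, and $E^+$ for the group of totally positive units.
At a finite place $v$ we have a decomposition group $G_v$, its inertia group
$I_v$, a lift $\Fr_v$ of the arithmetic Frobenius, and the order $q_v$ of the
residue field. Ramification conditions concern finite places only. We fix
embeddings of $\bar\Q$ into $\mathbb C$ and $\bar\Q_\ell$; the second defines
a prime $\mathfrak l$ of the ring of algebraic integers. Put
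$\Sigma=\mathrm{Hom}(K,\bar\Q)$. The $\ell$-adic cyclotomic character
$\tilde\chi$ has Hodge--Tate weight $1$, and $\chi$ is its reduction.
All representations are continuous, and $\bar V$ is the semisimplified
reduction of $V$.

\section{Tame inertia weights and algebraic characters}

\subsection{Results of Caruso and Caruso--Savitt}

Let $\lambda\mid\ell$ have absolute ramification index $e$. An irreducible
$\F$-representation of $I_\lambda$ of dimension $k$ is given by a power
$\theta_k^{t_0+t_1\ell+\dots+t_{k-1}\ell^{k-1}}$ of a fundamental character
of level $k$, where $0\le t_i\le\ell-1$ and not all $t_i$ equal $\ell-1$.
The $t_i$ are its \emph{tame inertia weights}, and its determinant is
$\theta_1^{\sum t_i}$. For a general representation one collects the weights
of all Jordan--H\"older factors. We have $\theta_1^e=\chi$ on $I_\lambda$
(see \cite[\S1]{Se}).

\begin{theorem}[\cite{Ca}; {\cite[Theorem 1]{CS}}]\label{caruso}
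Let $V$ be a semistable $\ell$-adic representation of $G_\lambda$ with
Hodge--Tate weights in $[0,r]$, where $er<\ell-1$. Then the tame inertia
weights of $\bar V$ lie in $[0,er]$, and their sum is $e$ times the sum of
the Hodge--Tate weights.
\end{theorem}

We also use the standard fact that a semistable character
$G_\lambda\to\Q_\ell^\times$ of Hodge--Tate weight $B$ equals $\tilde\chi^B$
on $I_\lambda$.

\subsection{Characters of a given type}

For $b\in\Z^\Sigma$ and $x\in K^\times$ put
\[
x^b=\prod_{\sigma\in\Sigma}\sigma(x)^{b_\sigma},\qquad
w(b)=\frac2d\sum_{\sigma\in\Sigma}b_\sigma .
\]
Each $\sigma\in\Sigma$ induces a place above $\ell$, so a family of integers
$b=(b_\lambda)_{\lambda\mid\ell}$ is an element of $\Z^\Sigma$. For such a
family, $x^b=\prod_\lambda N_{K_\lambda/\Q_\ell}(x)^{b_\lambda}$.

A character $\psi$ of $G_K$ with values in $\Z_\ell^\times$ (resp.\
$\F^\times$) is \emph{of type $b=(b_\lambda)$} if it is unramified outside
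$\ell$ and equals $\tilde\chi^{b_\lambda}$ (resp.\ $\chi^{b_\lambda}$) on each
$I_\lambda$. The type is \emph{in $[0,r]$} if all $b_\lambda$ are. By class
field theory, characters of type $b$ are the same as characters of the group
of fractional ideals prime to $\ell$ such that
\begin{equation}\label{cft}
\psi((x))=x^b\quad(\text{resp. } x^b \bmod\ell)\qquad
\text{for all totally positive $x$ prime to $\ell$.}
\end{equation}
The next lemma is essentially due to Weil \cite{We}.

\begin{lemma}\label{weil}
Let $b=(b_\lambda)$ satisfy $u^b=1$ for all $u$ in a subgroup of finite index
of $E^+$.

$(1)$ Every conjugate of $x^b$ has absolute value $|N_{K/\Q}(x)|^{w(b)/2}$.

$(2)$ If $K$ has no CM subfield, then all the $b_\lambda$ are equal.

$(3)$ If $\ell$ is not CM-split, then $w(b)$ is an even integer.
\end{lemma}

\begin{proof}
Take any archimedean absolute value on $\bar\Q$, with complex conjugation
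$\iota\in G_\Q$. We have $\sum b_\sigma\log|\sigma u|=0$ for all units $u$.
By Dirichlet's unit theorem $b_\sigma+b_{\iota\sigma}$ is independent of
$\sigma$, hence equal to $w(b)$. This gives (1).

It follows that $b$ is invariant under the closed normal subgroup of $G_\Q$
generated by products of two complex conjugations. The fixed field of that
subgroup is the union $\Q^{\rm cm}$ of all CM fields. So $b_\sigma$ depends
only on the restriction of $\sigma$ to $K_0=K\cap\Q^{\rm cm}$. If $K$ has no
CM subfield, then $K_0$ is totally real and
$b_\sigma=b_{\iota\sigma}=w(b)/2$ for all $\sigma$. Otherwise $K_0$ is the
largest CM subfield. If $\sigma$ induces a place of $K_0$ fixed by complex
conjugation, then $\iota\sigma=\gamma\sigma$ on $K_0$ for some $\gamma$ in
the decomposition group of $\mathfrak l$. Hence
$b_{\iota\sigma}=b_{\gamma\sigma}=b_\sigma$, and $w(b)=2b_\sigma$.
\end{proof}

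Fix finitely many generators of $E^+$, and $H\ge1$ such that
$\prod_\sigma\max(1,|\sigma u|)\le H$ for each generator $u$.

\begin{lemma}\label{lift1}
Let $\psi\colon G_K\to\F^\times$ be of a type $b$ in $[0,r]$, and let
$\ell>(1+H^r)^{d!}$. Then $u^b=1$ for all $u\in E^+$. If moreover
$\ell\nmid h$, then $\psi$ lifts to a character
$\Psi\colon G_K\to\Z_\ell^\times$ of type $b$.
\end{lemma}

\begin{proof}
For a generator $u$, the number $u^b-1$ is an integer of the Galois closure
of $K$, and it lies in $\mathfrak l$ by \eqref{cft}. Its norm is a multiple
of $\ell$ of absolute value at most $(1+H^r)^{d!}$, so $u^b=1$.
For an ideal $\mathfrak a$ prime to $\ell$, write $\mathfrak a^h=(x)$ with $x$
totally positive. Let $\Psi(\mathfrak a)$ be the unique $h$-th root of $x^b$
in $\Z_\ell$ lifting $\psi(\mathfrak a)$. This is independent of $x$,
multiplicative, and satisfies \eqref{cft}.
\end{proof}

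\section{Non-existence theorems}

\subsection{The conditions and the determinant}

Fix integers $n\ge1$ and $r,w\ge0$. We always assume $\ell\ne\ell_0$.
A \emph{Weil polynomial of weight $w$} at a place $\lambda_0$ is a monic
polynomial in $\Z[T]$ whose complex roots all have absolute value
$q_{\lambda_0}^{w/2}$.

\begin{definition}[{\cite[Definition 2.4]{Oz}}]\label{rep}
The set $\Rep$ consists of the isomorphism classes of $n$-dimensional
$\Q_\ell$-representations $V$ of $G_K$ with the following properties.

\noindent(G-1) At each $\lambda\mid\ell$, $V$ is semistable with Hodge--Tate
weights in $[0,r]$.

\noindent(G-2)$'$ At some $\lambda_0\mid\ell_0$, $V$ is unramified and
$P_V=\det(T-\Fr_{\lambda_0}\mid V)$ is a Weil polynomial of weight $w$.

\noindent(G-3) For each finite $v\nmid\ell$, the group $I_v$ acts unipotently
on $\bar V$.

\noindent(F-1) $V$ is \emph{residually Borel}: $\bar V$ is a sum of characters
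$\psi_1,\dots,\psi_n\colon G_K\to\F^\times$.
\end{definition}

Under (F-1), condition (G-3) says that the $\psi_i$ are unramified outside
$\ell$. For each $\lambda_0\mid\ell_0$ we put $q=q_{\lambda_0}$ and fix a
totally positive generator $\pi$ of $\lambda_0^h$.

\begin{proposition}\label{det}
Let $\ell$ be arbitrary and let $V$ satisfy {\rm(G-1)} and {\rm(G-2)$'$}.
Let $B_\lambda$ be the sum of the Hodge--Tate weights of $V$ at $\lambda$.
Then $B=(B_\lambda)$ satisfies the hypothesis of Lemma \ref{weil}, and
$w(B)=nw$. In particular $w\le2r$, and $nw$ is even unless $\ell$ is
CM-split.
\end{proposition}

\begin{proof}
Put $m=2(\ell-1)$. The character $(\det V)^m$ has values in a torsion-free
pro-$\ell$ group. So it is unramified outside $\ell$, and it is of type $mB$.
By \eqref{cft}, $u^{mB}=1$ on $E^+$ and
$\det(\Fr_{\lambda_0}\mid V)^{mh}=\pi^{mB}$. Taking absolute values gives
$w(B)=nw$. The last assertions follow from $B_\lambda\le nr$ and
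Lemma \ref{weil}(3).
\end{proof}

\subsection{Main results}

For each $\lambda_0\mid\ell_0$ put $F(T)=\prod_y(T^h-y)$, where $y$ runs over
the distinct numbers $\pi^b$ with $b\in\{0,\dots,r\}^\Sigma$. This is a
separable monic polynomial in $\Z[T]$. Let
\[
c=\max_{\lambda_0\mid\ell_0}\ \max\Bigl\{|d_K|,\ h,\ r+1,\ (1+H^r)^{d!},\
|\mathrm{disc}\,F|,\ \max_{|z|=q^{w/2}}|F(z)|^2\Bigr\}.
\]
This constant depends on neither $n$ nor $\ell$.

\begin{theorem}\label{main}
Let $\ell>cn$ and $V\in\Rep$. Then there are characters
$\Psi_1,\dots,\Psi_n\colon G_K\to\Z_\ell^\times$, of types $b_i$ in $[0,r]$
with $w(b_i)=w$, such that
\[
\bar V\simeq\bigoplus_i\bar\Psi_i,\qquad
P_V=\prod_i\bigl(T-\Psi_i(\Fr_{\lambda_0})\bigr).
\]
In particular $\bigoplus_i\Psi_i\in\Rep$.
\end{theorem}

\begin{proof}
The prime $\ell$ is unramified in $K$ and $r<\ell-1$. By
Theorem \ref{caruso}, each $\psi_i$ has a type $b_i$ in $[0,r]$. Let $\Psi_i$
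be the lift given by Lemma \ref{lift1}, and put
$\beta_i=\Psi_i(\Fr_{\lambda_0})$. Then $\beta_i^h=\pi^{b_i}$, so
$F(\beta_i)=0$. Number the roots $\alpha_i$ of $P_V$ so that
$\alpha_i\equiv\beta_i\pmod{\mathfrak l}$, and consider
\[
s=\sum_{i=1}^n|F(\alpha_i)|^2=\sum_{i=1}^nF(\alpha_i)F(q^w/\alpha_i).
\]
The first expression shows that $s$ is an algebraic integer, that
$s\in\mathfrak l$, and that $0\le s\le cn<\ell$. The second shows that $s$ is
rational. Hence $s=0$, and every $\alpha_i$ is a root of $F$. Distinct roots
of $F$ are incongruent modulo $\mathfrak l$, because
$\ell\nmid\mathrm{disc}\,F$. So $\alpha_i=\beta_i$, and Lemma \ref{weil}(1)
gives $w(b_i)=w$.
\end{proof}

\begin{corollary}\label{cor}
$(1)$ Let $w$ be odd and $\ell>cn$. Then $\Rep$ is empty unless $\ell$ is
CM-split and $4\mid d$.

$(2)$ Suppose that no $b\in\{0,\dots,r\}^\Sigma$ satisfies both $w(b)=w$ and
$u^b=1$ for all $u\in E^+$. Then $\Rep$ is empty for all $n$ and all
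$\ell>cn$. If such a $b$ exists, then for some $n$ the set $\Rep$ is non-empty
for a positive proportion of the primes $\ell$.
\end{corollary}

\begin{proof}
If $\ell>cn$ and $\Rep\ne\emptyset$, then the type $b=b_1$ of
Theorem \ref{main} has the two properties in (2). If $w$ is odd, then $\ell$
is CM-split by Lemma \ref{weil}(3). In that case $K$ is totally imaginary, so
$-1\in E^+$ and $1=(-1)^b=(-1)^{dw/2}$. Thus $4\mid d$.

Conversely, let $b$ have the two properties. Extend the map $(x)\mapsto x^b$,
for $x$ totally positive, to a character $\Psi$ of the group of all
fractional ideals. We may take its values in a finite Galois extension
$K'/\Q$ containing $K$. Let $\ell\neq\ell_0$ split completely in $K'$. By
\eqref{cft}, each $\gamma\circ\Psi$ with $\gamma\in\Gal(K'/\Q)$ defines a
character $G_K\to\Z_\ell^\times$ whose type is a permutation of $b$. Their
direct sum lies in $\Rep$ for $n=[K':\Q]$, by Lemma \ref{weil}(1).
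\end{proof}

In several situations a much smaller constant suffices.

\begin{theorem}\label{explicit}
Let $w$ be odd. Then $\Rep$ is empty in each of the following cases:

{\rm(a)} there is only one place above $\ell$, its ramification index $e$ is
odd, and $\ell>2n\ell_0^{derh}$;

{\rm(b)} $K$ has no CM subfield, $\ell\nmid d_K$, and
$\ell>\max\{2n\ell_0^{drh},(1+H^r)^{d!}\}$;

{\rm(c)} $K=\Q$, $r=w$, and $\ell>\frac n2(1+\ell_0^{w/2})^2$.
\end{theorem}

\begin{proof}
Let $V\in\Rep$, and put $e=1$ in (b) and (c). By Proposition \ref{det} we have
$w\le 2r$, and $n$ is even. Each of the bounds then implies $er<\ell-1$.
We claim that there are integers $t_i$ with
\[
0\le t_i\le er,\qquad \sum_it_i=enw/2,\qquad \psi_i^{eh}=\chi^{t_ih}.
\]
Take for $t_i$ the tame inertia weight of $\psi_i$ at a place
$\lambda\mid\ell$. Neither $t_i$ nor $B_\lambda$ depends on $\lambda$; in case
(b) this follows from Lemmas \ref{lift1} and \ref{weil}(2). So
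$B_\lambda=nw/2$, and Theorem \ref{caruso} gives the first two assertions.
The third holds because $\psi_i^e\chi^{-t_i}$ is unramified at all finite
places.

Let $\alpha_i$ be the roots of $P_V$. By the claim, the integer
$s=\sum_iq^{t_ih}-\sum_i\alpha_i^{eh}$ is divisible by $\ell$. The mean $ew/2$
of the $t_i$ is not an integer, so they are not all equal. The inequality of
arithmetic and geometric means gives
\[
\sum_iq^{t_ih}>nq^{ewh/2}\ge\Bigl|\sum_i\alpha_i^{eh}\Bigr|.
\]
Hence $s>0$, and $\ell\le s\le2nq^{erh}\le 2n\ell_0^{derh}$. This contradicts
(a) and (b). In case (c), convexity gives $q^{t_i}\le1+(q^w-1)t_i/w$, so
$\ell\le s\le\frac n2(1+q^w)+nq^{w/2}$. This is again a contradiction.
\end{proof}

\begin{remark}
Part (a) contains cases (a) and (b) of \cite[Theorem 2.11]{Oz}, whose
constants are at least $2\binom n{\lfloor n/2\rfloor}\ell_0^{derhn}$. By
Proposition \ref{det}, cases (c), (d) and (e) of that theorem need no lower
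bound on $\ell$.
\end{remark}

If we give up linearity in $n$, then (F-1) can be weakened. For abelian
varieties, results of this kind are in \cite{LV}; compare also
\cite[\S4]{OT}, where the constituents are assumed to have geometric lifts.

\begin{proposition}\label{odd}
Let $w$ be odd. There is an effective constant $C=C(K,\bullet)$ with the
following property. If $\ell>C$ is not CM-split and $V$ is an $n$-dimensional
representation satisfying {\rm(G-1)}, {\rm(G-2)$'$} and {\rm(G-3)}, then every
simple factor of the $\F[G_K]$-module $\bar V$ has even dimension.
\end{proposition}

\begin{proof}
Let $W$ be a factor of dimension $m$. For large $\ell$, the character
$\det W$ has a type $b$ in $[0,nr]$ by Theorem \ref{caruso}, and $u^b=1$ on
$E^+$ by Lemma \ref{lift1}. By \eqref{cft}, $\pi^b-\alpha^h\in\mathfrak l$ for
some product $\alpha$ of $m$ roots of $P_V$. There are only finitely many Weil
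polynomials of given degree and weight at $\lambda_0$. So $\pi^b-\alpha^h$
lies in a computable finite set of algebraic integers independent of $V$ and
$\ell$, and it vanishes when $\ell$ is large. Then $mw=w(b)$, which is even by
Lemma \ref{weil}.
\end{proof}

\section{Existence theorems}

\subsection{Statements}

\begin{theorem}\label{crit}
Let $\ell\nmid d_K$ and $\ell>2r+2$. Then $\Rep$ is non-empty if and only if
there exist

{\rm(i)} characters $\psi_1,\dots,\psi_n\colon G_K\to\F^\times$ of types
$b_1,\dots,b_n$ in $[0,r]$,

{\rm(ii)} a character $\delta\colon G_K\to\Z_\ell^\times$ of type
$b_1+\dots+b_n$ lifting $\psi_1\cdots\psi_n$, and

{\rm(iii)} a place $\lambda_0\mid\ell_0$ and a Weil polynomial $P$ of degree
$n$ and weight $w$ at $\lambda_0$,

\noindent such that
\begin{equation}\label{cond}
P\equiv\prod_i\bigl(T-\psi_i(\Fr_{\lambda_0})\bigr)\pmod\ell,\qquad
(-1)^nP(0)=\delta(\Fr_{\lambda_0}).
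\end{equation}
For any such data there is $V\in\Rep$ with $\bar V\simeq\bigoplus\psi_i$,
$\det V=\delta$ and $P_V=P$.
\end{theorem}

There are at most $h$ characters of each type, so this criterion is a finite
check.

\begin{theorem}\label{sharp}
$(1)$ Let $w\le2r$, $\ell\nmid d_K$ and $\ell>2r+2$. Then $\Rep$ is non-empty
for every even $n\ge80\ell$.

$(2)$ Let $K=\Q$, let $r=w$ and $\ell_0$ be odd, and suppose that
$Q=\ell_0^w>900$. For $\ell>Q^3$, the least $n$ for which $\Rep$ is non-empty
satisfies
\[
\frac{2\ell}{(1+\sqrt Q)^2}\le n\le2\Bigl\lceil\frac\ell Q\Bigr\rceil .
\]

$(3)$ Let $K=\Q$, $\bullet=(2,\ell_0,1,1)$ and $\ell\ge5$. Then $\Rep$ is
non-empty if and only if $\ell$ divides an integer in
$[(\sqrt{\ell_0}-1)^2,(\sqrt{\ell_0}+1)^2]$.
\end{theorem}

Our tool is the following variant of the lifting theorems of \cite{KLR},
\cite{HR} and \cite{FKP}. Those results concern $n=2$, or $\ell$ large in
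terms of $n$. We need $n$ to be large compared with $\ell$, so we give a full
proof.

\begin{proposition}\label{lift}
Let $\ell$ be odd, $n\ge2$, and $S$ a finite set of finite places containing
those above $\ell$. Let $\psi_1,\dots,\psi_n\colon G_K\to\F^\times$ and
$\delta\colon G_K\to\Z_\ell^\times$ be characters unramified outside $S$, with
$\bar\delta=\prod\psi_i$. Assume that
\begin{equation}\label{omega}
\chi\psi_1\psi_n^{-1}\notin\Omega:=\{\psi_i\psi_j^{-1}\mid1\le i,j\le n\}.
\end{equation}
For $v\in S$, let $\rho_v\colon G_v\to\GL_n(\Z_\ell)$ have determinant $\delta$
and be upper triangular modulo $\ell$ with diagonal $(\psi_1,\dots,\psi_n)$.
Then there is $\rho\colon G_K\to\GL_n(\Z_\ell)$ with the same two properties
such that $\rho|_{G_v}\simeq\rho_v$ for all $v\in S$.
\end{proposition}

\subsection{Proof of Proposition \ref{lift}}

Let $E_{ij}$ be the matrix units, $U_k\subset\GL_k(\F)$ the upper
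unitriangular group, and $U=U_n$. For $v\nmid\ell$, let $\tau_v\in I_v$
generate the maximal pro-$\ell$ quotient of $I_v$. For a finite
$\F[G_K]$-module $W$ put $W^*=\mathrm{Hom}(W,\mu_\ell)$. We write
$H^1_{S'}(W)$ for the classes in $H^1(G_K,W)$ unramified outside $S'$, and
$\langle\ ,\ \rangle_{S'}$ for the sum of the local Tate pairings over $S'$.
Infinite places play no role, since $\ell$ is odd. We use Poitou--Tate duality
\cite[\S8.6]{NSW} in the following forms.

\smallskip
\noindent(D1) The groups of everywhere locally trivial classes in $H^2(G_K,W)$
and in $H^1(G_K,W^*)$ are dual.

\noindent(D2) Let $S'$ be finite and contain the places above $\ell$ and those
where $W$ ramifies. For $v\in S'$ take $z_v\in H^1(G_v,W)$ and a subspace
$\mathcal L_v\subset H^1(G_v,W)$. Some class in $H^1_{S'}(W)$ restricts into
$z_v+\mathcal L_v$ for all $v\in S'$ if and only if
$\langle z,\phi\rangle_{S'}=0$ for every $\phi\in H^1_{S'}(W^*)$ which
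restricts into $\mathcal L_v^\perp$ for all $v\in S'$.

\noindent(D3) Suppose that no non-zero class in $H^1(G_K,W^*)$ is trivial at
almost all places. Then any local classes for $W$ at finitely many places come
from a global class. (Apply (D2), adding finitely many places with
$\mathcal L_v=H^1(G_v,W)$.)

\smallskip
By Chebotarev's theorem, a class in $H^1$ which is trivial at almost all
places is inflated from any finite Galois group through which the action
factors, and is trivial on the cyclic subgroups of that group.

We first add to $S$ places $v_1,\dots,v_{n-1}$ at which all the $\psi_j$ are
trivial. We take $\rho_{v_i}$ unramified, of determinant $\delta$, with
Frobenius congruent to $1+E_{i,i+1}$.

\begin{lemma}\label{resid}
There is an upper triangular $\bar\rho\colon G_K\to\GL_n(\F)$ with diagonal
$(\psi_1,\dots,\psi_n)$ and image containing $U$, such that
$\bar\rho|_{G_v}\simeq\rho_v\bmod\ell$ for $v\in S$, and $\bar\rho(\tau_v)-1$
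has rank at most $1$ for $v\notin S$.
\end{lemma}

\begin{proof}
We construct the upper left $k\times k$ block $\bar\rho^{(k)}$ by induction,
starting from $\psi_1$. We require the rank condition outside $S$, and that at
each $v\in S$ it be $U_k$-conjugate to the same block of $\rho_v\bmod\ell$.
Its image then contains a $U_k$-conjugate of each $1+E_{i,i+1}$ with $i<k$,
and hence contains $U_k$.

The next column is a cocycle in $W=\bar\rho^{(k)}\otimes\psi_{k+1}^{-1}$. We
prescribe its class at $v\in S$ to be the one given by $\rho_v$, and to be
zero at the other places where $\bar\rho^{(k)}$ ramifies. This preserves the
rank condition. It remains to check the hypothesis of (D3).

The group cut out by $\bar\rho^{(k)}$, $\psi_{k+1}$ and $\chi$ has Sylow
$\ell$-subgroup $U_k$. Up to an automorphism of $U_k$, the $U_k$-module $W^*$
is the standard one, with basis $e_1,\dots,e_k$. So it suffices to show that a
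cocycle $\phi\colon U_k\to\F^k$ with $\phi(u)\in(u-1)\F^k$ for all $u$ is a
coboundary. On the normal subgroup $A=\{1+e_1\otimes f\mid f(e_1)=0\}$, where
$f$ denotes a linear form, $\phi$ is a homomorphism to $\F e_1$. Thus
$\phi(1+e_1\otimes f)=f(x)e_1$ for some vector $x$. After subtracting the
coboundary of $x$ we have $\phi|_A=0$, so all values of $\phi$ lie in
$(\F^k)^A=\F e_1$. For $2\le i<j$ we get
$\phi(1+E_{ij})\in\F e_1\cap\F e_i=0$. Hence $\phi=0$.
\end{proof}

\begin{lemma}\label{local}
Let $v\notin S$, $m\ge1$, and let $N$ be a $\GL_n(\Z_\ell)$-conjugate of
$E_{1n}$. Any $s\in\GL_n(\Z/\ell^m)$ with $sNs^{-1}=q_vN$ and
$\det s=\delta(\Fr_v)$ lifts to $\tilde s\in\GL_n(\Z_\ell)$ satisfying the same
equations. Thus, for every $t\in\Z_\ell$, the assignment
$\Fr_v\mapsto\tilde s$, $\tau_v\mapsto1+tN$ defines a representation of $G_v$
of determinant $\delta$.
\end{lemma}

\begin{proof}
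We may take $N=E_{1n}$. The first equation says that the first column and the
last row of $s$ vanish off the diagonal, and that $s_{11}=q_vs_{nn}$. Take a
lift of this shape. Since $\ell$ is odd, we can correct its determinant by a
factor $\mathrm{diag}(a,1,\dots,1,a)$ with $a\equiv1\pmod{\ell^m}$.
\end{proof}

Let $L$ be the field cut out by $\bar\rho$ and $\chi$. We identify $U$ with
the Sylow $\ell$-subgroup of $\Gal(L/K)$. Let $\g=\mathfrak{sl}_n(\F)$ with the
adjoint action. Fixing a generator of $\mu_\ell$, we identify $\g^*$ with
$(\mathfrak{gl}_n(\F)/\F)\otimes\chi$ by the pairing $(X,Y)=\mathrm{tr}(XY)$.
Put
\[
\HH=H^1(\Gal(L/K),\g^*)\subset H^1(G_K,\g^*).
\]
For a transvection $u$, the matrix $uYu^{-1}-Y$ has rank at most $2$ and
trace $0$, so it is not a non-zero scalar. It follows that
$(\g^*)^U=\F E_{1n}$. Therefore
\begin{equation}\label{socle}
\text{every non-zero submodule of $\g^*$ contains $E_{1n}$.}
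\end{equation}
Dually, $E_{n1}$ generates the $G_K$-module $\g$. Note that $G_K$ acts on
$\F E_{1n}\subset\g^*$ by $\chi\psi_1\psi_n^{-1}$.

Call a finite Galois extension $M/K$ containing $L$ an
\emph{$\Omega$-extension} if $\Gal(M/L)$ has a filtration, stable under
conjugation by $G_K$, whose quotients have order $\ell$ and afford characters
in $\Omega$.

\begin{lemma}\label{indep}
Let $M$ be an $\Omega$-extension, and let
$\phi_1,\dots,\phi_k\in H^1(G_K,\g^*)$ be linearly independent modulo $\HH$.
Then the homomorphism $G_M\to\F^k$,
$\gamma\mapsto((E_{n1},\phi_j(\gamma)))_j$, is surjective.
\end{lemma}

\begin{proof}
Let $\phi$ be a non-trivial linear combination of the $\phi_j$. Then
$\phi|_{G_L}$ is a non-zero $G_K$-equivariant homomorphism. By \eqref{socle}
and \eqref{omega} it does not factor through $\Gal(M/L)$. So $\phi(G_M)$ is a
non-zero submodule and contains $E_{1n}$. As $(E_{n1},E_{1n})=1$, no non-zero
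linear form on $\F^k$ kills the image.
\end{proof}

We do not assume that $\HH$ vanishes. The next lemma serves as a substitute.

\begin{lemma}\label{rigid}
Let $\phi\in\HH$. Suppose that $(N,\phi(u))=0$ whenever $u\in U$ is a
transvection and $N$ is a nilpotent matrix of rank one commuting with $u$.
Then $\phi=0$.
\end{lemma}

\begin{proof}
It suffices to show that $\phi|_U$ is a coboundary. If $n=2$, then $U$ is
generated by $u=1+E_{12}$ and $\g^U=\F E_{12}$. So $\phi(u)$ lies in
$(\g^U)^\perp=(u-1)\g^*$, as required.

Let $n\ge3$ and $\varepsilon^2=0$. The map
$u\mapsto(1+\varepsilon\phi(u))u$ is a homomorphism
$U\to\mathrm{PGL}_n(\F[\varepsilon])$. Let $u=1+y\otimes f$ be a transvection.
The rank one nilpotent matrices in $\ker f\otimes y^\perp$ commute with $u$ and
span the trace zero part of that space. So the hypothesis gives
$\phi(u)=y\otimes f'+y'\otimes f$ modulo scalars, for some $y'$ and $f'$. The
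image of $u$ is therefore represented by a matrix
$\tilde u=1+\tilde y\otimes\tilde f$, where $\tilde y,\tilde f$ lift $y,f$.
If two transvections commute, so do these representatives: their commutator is
a scalar, and it fixes a vector which is non-zero modulo $\varepsilon$, because
$n\ge3$.

Let $a_i=1+y_i\otimes f_i$ represent $1+E_{i,i+1}$, with $y_i\equiv e_i$ and
$f_i\equiv e_{i+1}^*$. Rescaling the pairs $(y_i,f_i)$ successively, we may
assume $f_i(y_{i+1})=1$ for $i\le n-2$. For $|i-j|\ge2$, the relation
$a_ia_j=a_ja_i$ gives $f_i(y_j)=0$. For $i\le n-2$, the commutator
$\kappa=a_ia_{i+1}a_i^{-1}a_{i+1}^{-1}$ is a scalar multiple of the
representative of $1+E_{i,i+2}$. So it commutes with $a_i$ and $a_{i+1}$. On
the stable plane with basis $y_i,y_{i+1}$, we have $a_i\equiv1+E_{12}$ and
\[
a_{i+1}=1+D,\qquad
D=\begin{pmatrix}0&0\\ f_{i+1}(y_i)&f_{i+1}(y_{i+1})\end{pmatrix}
\equiv0\pmod\varepsilon .
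\]
On this plane, $a_i\kappa=\kappa a_i$ reads
$0=(\mathrm{Ad}\,a_i-1)^2D=-2f_{i+1}(y_i)E_{12}$. Hence $f_{i+1}(y_i)=0$. It
follows that
$\kappa-1=(a_ia_{i+1}-a_{i+1}a_i)a_i^{-1}a_{i+1}^{-1}$ is a unit multiple of
$y_i\otimes f_{i+1}$. Since this commutes with $a_i$ and $a_{i+1}$, we get
$f_i(y_i)=f_{i+1}(y_{i+1})=0$.

Finally choose $y_n\equiv e_n$ with $f_{n-1}(y_n)=1$ and $f_i(y_n)=0$ for
$i<n-1$. In the basis $y_1,\dots,y_n$, each $a_i$ is $1+E_{i,i+1}$. This basis
is congruent to the standard one, so $\phi|_U$ is a coboundary.
\end{proof}

A locally trivial class in $H^1(G_K,\g^*)$ lies in $\HH$ and satisfies the
hypothesis of Lemma \ref{rigid}. By (D1),
\begin{equation}\label{sha}
\text{every locally trivial class in $H^2(G_K,\g)$ is zero.}
\end{equation}

Call a finite set $S'$ \emph{large} if it contains $S$ and the places ramified
in $L$, and every class in $H^1_{S'}(\g)$ which is trivial on $S'$ is trivial
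at all places. The groups of classes in $H^1_{S'}(\g)$ trivial on $S'$ are
finite and decrease as $S'$ grows. So every finite set lies in a large one.
The next proof is the doubling argument of \cite{KLR}, with completely split
places as in \cite{HR} and \cite{FKP}.

\begin{lemma}\label{double}
Let $M$ be an $\Omega$-extension and let $S'$ be large. Let
$z\in\bigoplus_{v\in S'}H^1(G_v,\g)$ satisfy $\langle z,\HH\rangle_{S'}=0$.
Then there are two places $v,v'\notin S'$ which split completely in $M$, and a
class $\xi\in H^1_{S'\cup\{v,v'\}}(\g)$ restricting to $z$, such that
\[
\xi(\Fr_v)=\xi(\Fr_{v'})=0,\qquad\xi(\tau_v)=\xi(\tau_{v'})=\tfrac12E_{n1}
\]
for suitable choices of the decomposition groups and of $\tau_v,\tau_{v'}$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of places of $M$ lying over places of $K$ outside
$S'$ which split completely in $M$. It has density one. We use the same letter
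for $v\in\mathcal P$ and the place of $K$ below it, and take $G_v\subset G_M$.
The Tate pairing on the plane $H^1(G_v,\F)$ is perfect and alternating. So we
may choose $\tau_v$ such that, for $\g$ and $\g^*$,
\[
\langle\xi,\phi\rangle_v=(\xi(\tau_v),\phi(\Fr_v))-(\xi(\Fr_v),\phi(\tau_v)).
\]

Let $\mathcal C$ be the set of $v\in\mathcal P$ such that
$(E_{n1},\phi(\Fr_v))=-\langle z,\phi\rangle_{S'}$ for all
$\phi\in H^1_{S'}(\g^*)$. Both sides vanish on $\HH$, so $\mathcal C$ has
positive density by Lemma \ref{indep} and Chebotarev's theorem. For
$v\in\mathcal C$, apply (D2) with the zero subspaces on $S'$ and the unramified
subspace at $v$. We obtain $\xi_v\in H^1_{S'\cup\{v\}}(\g)$ which restricts to
$z$ and has $\xi_v(\tau_v)=E_{n1}$. Choose $X\in\g$ such that
$\mathcal C'=\{v\in\mathcal C\mid\xi_v(\Fr_v)=X\}$ has positive upper density.
It suffices to find $v,v'\in\mathcal C'$, over distinct places of $K$, with
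\begin{equation}\label{pair}
\xi_v(\Fr_{v'})=\xi_{v'}(\Fr_v)=-X,
\end{equation}
for then $\xi=(\xi_v+\xi_{v'})/2$ has the required properties.

Let $Y_1,\dots,Y_\nu$ be a basis of $\g^*$. For $v\in\mathcal C'$ there are
$\eta_{v,j}\in H^1_{S'\cup\{v\}}(\g^*)$ with $\eta_{v,j}(\tau_v)=Y_j$. This
follows from (D2) for $\g^*$, with the full subspaces on $S'$ and the
unramified subspace at $v$, because $S'$ is large. Global reciprocity for
$\xi_{v'}$ and $\eta_{v,j}$ gives
\[
(\xi_{v'}(\Fr_v),Y_j)=\langle z,\eta_{v,j}\rangle_{S'}
+(E_{n1},\eta_{v,j}(\Fr_{v'})).
\]
So \eqref{pair} holds exactly when the homomorphism
\[
\Theta_v\colon G_M\to\g\times\F^\nu,\qquad
\gamma\mapsto\bigl(\xi_v(\gamma),\,((E_{n1},\eta_{v,j}(\gamma)))_j\bigr)
\]
takes at $\Fr_{v'}$ a certain value which depends only on $v$.

Take a set $J$ of $k$ elements of $\mathcal C'$ over distinct places of $K$. We
claim that $(\Theta_v)_{v\in J}$ is surjective. The image of
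$(\xi_v)_{v\in J}\colon G_M\to\g^k$ is a $G_K$-submodule. Evaluating at the
$\tau_v$ shows that it contains $E_{n1}$ in each factor, so it is $\g^k$. Its
kernel defines an $\Omega$-extension $M'$. The $\eta_{v,j}$ with $v\in J$ are
linearly independent modulo $\HH$, as their ramification shows.
Lemma \ref{indep} for $M'$ now proves the claim.

Hence the places $v'$ of $M$ at which every $\Theta_v$ with $v\in J$ misses its
required value have density $(1-\ell^{-2\nu})^k$. For large $k$ this is smaller
than the upper density of $\mathcal C'$, and we obtain a pair satisfying
\eqref{pair}.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{lift}]
By Lemma \ref{rigid} and Chebotarev's theorem, there is a finite set $S_0$ of
places outside $S$, unramified in $L$, with the following properties. For
$v\in S_0$, the image of $\Fr_v$ in $\Gal(L/K)$ is a transvection $u_v\in U$
commuting with a rank one nilpotent matrix $N_v$. The forms
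$\phi\mapsto(N_v,\phi(u_v))$ span the dual of $\HH$. For these places
$q_v\equiv1\pmod\ell$. So Lemma \ref{local} gives a family of lifts
$\rho_{v,t}$ of $\bar\rho|_{G_v}$, for $t\in\ell\Z_\ell$, with a fixed
Frobenius and $\rho_{v,t}(\tau_v)=1+t\tilde N_v$, where $\tilde N_v$ lifts
$N_v$.

We construct compatible lifts $\varrho_m\colon G_K\to\GL_n(\Z/\ell^m)$ of
$\bar\rho$, of determinant $\delta$, with the following property.
\begin{quote}
$(*)$ At every finite place $v$, $\varrho_m|_{G_v}$ has a lift to
$\GL_n(\Z_\ell)$ of determinant $\delta$. For $v\in S$ this lift is isomorphic
to $\rho_v$. For $v\in S_0$ it is the conjugate of some $\rho_{v,t}$ by a
matrix congruent to $1$ modulo $\ell$.
\end{quote}
By Lemmas \ref{resid} and \ref{local}, $\varrho_1=\bar\rho$ satisfies $(*)$.

Given $\varrho_m$, the obstruction to lifting it modulo $\ell^{m+1}$ with
determinant $\delta$ is a locally trivial class in $H^2(G_K,\g)$. By
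\eqref{sha} there is such a lift $\varrho'$. The field $M$ cut out by
$\varrho'$ and $\mu_{\ell^{m+1}}$ is an $\Omega$-extension. Take a large $S'$
containing $S_0$ and the places where $\varrho'$ ramifies. For $v\in S'$, write
the reduction modulo $\ell^{m+1}$ of the local lift in $(*)$ as
$(1+\ell^mz_v)\varrho'$, with $z_v$ a cocycle in $\g$.

At $v\in S_0$, replacing $t$ by $t+a\ell^m$ adds to $z_v$ the cocycle with
values $0$ at $\Fr_v$ and $aN_v$ at $\tau_v$. Its local pairing with
$\phi\in\HH$ is $a(N_v,\phi(u_v))$, up to a non-zero factor depending only on
$v$. We can therefore arrange that $\langle z,\HH\rangle_{S'}=0$.

Take $\xi$ as in Lemma \ref{double}, and put
$\varrho_{m+1}=(1+\ell^m\xi)\varrho'$. It satisfies $(*)$ on $S'$. At each of
the two new places it sends $\Fr_v$ to $1$ and $\tau_v$ to
$1+\ell^mE_{n1}/2$. Also $q_v\equiv\delta(\Fr_v)\equiv1\pmod{\ell^{m+1}}$
there, so Lemma \ref{local} applies. At all other places $\varrho_{m+1}$ is
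unramified, and $(*)$ is clear.

Put $\rho=\varprojlim\varrho_m$. For $v\in S$, the representations
$\rho|_{G_v}$ and $\rho_v$ are conjugate modulo every $\ell^m$. They are
therefore conjugate, since $\GL_n(\Z_\ell)$ is compact.
\end{proof}

\subsection{Proofs of the existence theorems}

\begin{proof}[Proof of Theorem \ref{crit}]
Given $V\in\Rep$, take the constituents $\psi_i$ of $\bar V$, $\delta=\det V$
and $P=P_V$. The character $\delta$ is unramified outside $\ell$, because
$\bar\delta$ is and $1+\ell\Z_\ell$ is torsion-free. Theorem \ref{caruso} gives
(i) and (ii), and \eqref{cond} is clear.

Conversely, suppose that the data are given. If $n=1$, take $V=\delta$. Let
$n\ge2$. Fix one place $\lambda\mid\ell$, and order the characters so that
$b_{1,\lambda}\ge\dots\ge b_{n,\lambda}$. On $I_\lambda$, the quotient of
$\chi\psi_1\psi_n^{-1}$ by $\psi_i\psi_j^{-1}$ is $\chi^k$ with
$1\le k\le2r+1<\ell-1$. This is non-trivial, so \eqref{omega} holds.

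Let $S$ consist of $\lambda_0$ and the places above $\ell$. At each
$\lambda\mid\ell$, lift $\psi_i|_{G_\lambda}$ to an unramified twist of
$\tilde\chi^{b_{i,\lambda}}$. By (ii) we can choose these lifts with product
$\delta$. Let $\rho_\lambda$ be their direct sum, which is crystalline.
Let $\rho_{\lambda_0}$ be unramified, with Frobenius acting as $T$ on
$\Z_\ell[T]/(P)$. We use the basis $\prod_{j>i}(T-x_j)$ for $1\le i\le n$,
where $x_j\in\Z_\ell$ lifts $\psi_j(\Fr_{\lambda_0})$. By \eqref{cond},
$\rho_{\lambda_0}$ has the required determinant and reduction.
Proposition \ref{lift} now produces $V$.
\end{proof}

\begin{lemma}\label{poly}
Let $Q\ge2$, $R>1$ and $x=RQ^{-1/2}$. For real numbers $p_1,\dots,p_g$ write
$\exp(-\sum_{k=1}^gp_kz^k/k)=\sum_{k\ge0}a_kz^k$ and
$\Delta=\sum_{k=1}^g|p_k|x^k/k$. If $\exp(2\Delta)<R^g(1-R^{-1})$, then all
roots of
\[
P=T^{2g}+a_1T^{2g-1}+\dots+a_gT^g+Qa_{g-1}T^{g-1}+\dots+Q^{g-1}a_1T+Q^g
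\]
have absolute value $Q^{1/2}$.
\end{lemma}

\begin{proof}
Cauchy's estimate gives $|a_k|\le\exp(\Delta)x^{-k}$. For $|z|\le Q^{-1/2}$ we
therefore have
\[
\sum_{k\ge g}|a_kz^k|\le\frac{\exp(\Delta)R^{-g}}{1-R^{-1}}<\exp(-\Delta)
\le\Bigl|\sum_{k\ge0}a_kz^k\Bigr|.
\]
So $f(z)=\sum_{k<g}a_kz^k+\frac12a_gz^g$ has no zero in this disc. We finish as
in \cite[\S3]{BCLPS}. As $T$ goes round the circle $|T|=Q^{1/2}$, the point
$T^gf(1/T)$ winds $g$ times round $0$. Hence
$T^{-g}P(T)=2\,\mathrm{Re}\,(T^gf(1/T))$ vanishes at least $2g$ times on the
circle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
If $w\le2r$ is even, a sum of copies of $\tilde\chi^{w/2}$ lies in $\Rep$. So
let $w$ be odd. Fix $\lambda_0$, and put $Q=q^w$ and $n=2g$. Choose an integer
$j$ with $j,w-j\in[0,r]$. Take $g$ copies each of $\chi^j$ and $\chi^{w-j}$ as
the $\psi_i$, and take $\delta=\tilde\chi^{gw}$. By Theorem \ref{crit}, it
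suffices to find a Weil polynomial $P$ of the shape in Lemma \ref{poly} which
is congruent modulo $\ell$ to
\[
P_0=\bigl((T-q^j)(T-q^{w-j})\bigr)^g.
\]
Since $P_0$ has the same shape, we only need $a_k$, for $1\le k\le g$, to be an
integer congruent to the coefficient of $T^{2g-k}$ in $P_0$. Now $a_k+p_k/k$
depends only on $p_1,\dots,p_{k-1}$. So, whatever these are, the $k$-th
condition can be met with $|p_k|\le k\ell/2$.

(1) Choose all the $p_k$ in this way, and take $R=Q^{1/4}$. Then
$x\le2^{-1/4}$, so $2\Delta\le\ell x/(1-x)<6\ell$. Also
$\log(R^g(1-R^{-1}))>g/6-2$. Lemma \ref{poly} applies when $g\ge40\ell$.

(2) The lower bound is Theorem \ref{explicit}(c). For the upper bound take
$j=0$, $g=\lceil\ell/Q\rceil>Q^2$ and $t=gQ-\ell\in[0,Q)$. Put $p_1=g+t$ and
$p_2=g+tQ$. These lie in $[0,2g]$. They are congruent modulo $\ell$ to the
first two power sums $g(1+Q)$ and $g(1+Q^2)$ of the roots of $P_0$, and they
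have the same parity because $Q$ is odd. So $a_1=-p_1$ and
$a_2=(p_1^2-p_2)/2$ are as required. Choose $|p_k|\le k\ell/2\le kgQ/2$ for
$k\ge3$, and take $R=2$. Then $x<1/15$ and $Qx^2=4$, so
\[
\Delta\le g\Bigl(2x+x^2+\frac{2x}{1-x}\Bigr)<0.3\,g .
\]
Hence $\exp(2\Delta)<2^{g-1}$, and Lemma \ref{poly} applies.

(3) Over $\Q$, the characters of type $b$ are $\chi^b$ and $\tilde\chi^b$. So
\eqref{cond} forces $\{b_1,b_2\}=\{0,1\}$. It then says that
$P=T^2-aT+\ell_0$ with $|a|\le2\sqrt{\ell_0}$ and $\ell\mid\ell_0+1-a$.
\end{proof}

\section{Applications}

\subsection{Torsion of semistable abelian varieties}

The Tate module of an everywhere semistable abelian variety with good
reduction at a place above $\ell_0$ satisfies (G-1), (G-2)$'$ and (G-3) with
$r=w=1$. Corollary \ref{cor} and Theorem \ref{explicit} give the following
strengthening of \cite[Corollary 3.6]{Oz}.

\begin{corollary}
Let $A/K$ be an everywhere semistable abelian variety of dimension $g\ge1$,
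with good reduction at a place above $\ell_0$. Then $A[\ell]$ has no
$G_K$-stable complete flag in each of the following cases:

{\rm(a)} $\ell>2cg$, and $\ell$ is not CM-split or $4\nmid d$;

{\rm(b)} $K=\Q$ and $\ell>g(1+\sqrt{\ell_0})^2$.
\end{corollary}

For $g=1$, part (b) is Serre's bound for semistable elliptic curves
\cite[\S5.4]{Se}.

\subsection{\'Etale cohomology of odd degree}

Let $X/K$ be proper and smooth, with everywhere semistable reduction and good
reduction at a place above $\ell_0$. Let $w$ be odd, and assume that the Betti
number $b_w(X)$ is non-zero. The dual of
$H^w_{\text{\'et}}(X_{\bar K},\Q_\ell)$ satisfies (G-1), (G-2)$'$ and (G-3)
with $r=w$ \cite[Example 2.2]{Oz}. Corollary \ref{cor},
Theorem \ref{explicit} and Proposition \ref{odd} therefore strengthen
\cite[Corollary 3.10]{Oz} as follows.

\begin{corollary}
The representation $H^w_{\text{\rm\'et}}(X_{\bar K},\Q_\ell)$ is not
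residually Borel in each of the following cases:

{\rm(a)} $\ell>c\,b_w(X)$, and $\ell$ is not CM-split or $4\nmid d$;

{\rm(b)} $K=\Q$ and $\ell>\frac12b_w(X)(1+\ell_0^{w/2})^2$.

\noindent
If $\ell$ is not CM-split and exceeds a constant depending only on
$K,\ell_0,w$ and $b_w(X)$, then all simple factors of its reduction have even
dimension over $\F$.
\end{corollary}

\end{document}
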